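\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title[Fock spaces with solid quasi-norms]
{Sampling and Interpolation in Fock Spaces with Solid Quasi-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove density theorems for weighted Fock spaces whose quasi-norm is given by a solid sequence space $E$ on the cells of a partition. The only assumption on $E$ is that taking the maximum over neighboring cells is a bounded operation. This assumption is also necessary.

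In one variable, a set is sampling exactly when it has a separated subset of supercritical lower density. It is interpolating exactly when it is separated and has subcritical upper density. The threshold does not depend on $E$. The admissible weights include all doubling weights and nonradial weights of arbitrarily fast growth. In several variables we show that the sampling and interpolating sets are independent of $E$. The theorems of Fang and Tien on Gaussian mixed-norm spaces correspond to one weight and a two-parameter family of spaces $E$.

The proofs absorb the norms of the unit vectors of $E$ into the weight, at an arbitrarily small cost in curvature. No Wiener lemma is used, and exponential growth of translations is allowed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Classical density and general weights}

A set samples a space of holomorphic functions if the values on it control the norm. It interpolates if those values can be chosen freely. For the weight $e^{-\alpha|z|^2/2}$ on $\C$, both properties are decided by comparing a Beurling density with $\alpha/\pi$ \cite{Ly,Se92,SW}. Fang and Tien \cite{FT} recently showed that this threshold survives when the $L^p$ norm is replaced by the radial--angular mixed quasi-norm with exponents $0<p,q\le\infty$. We determine all solid quasi-norms for which it survives, and we do so for a large class of weights.

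Let $G\subset\C^n$ be a convex domain, possibly $\C^n$. A \emph{scale} is a function $\rho:G\to(0,\infty)$ with $|\rho(z)-\rho(w)|\le|z-w|$ and $\rho\le\operatorname{dist}(\cdot,\partial G)$. Let $d$ be the distance defined by $|dz|/\rho$, and let $B(z,r)$ be its open balls. From now on, ``Lipschitz'' and ``separated'' refer to $d$. With $m$ denoting Lebesgue measure, put
\[
d_x:=d(\cdot,x),\qquad dV:=\rho^{-2n}\,dm,\qquad \omega:=\rho^{-2}\,i\partial\db|z|^2 .
\]
A \emph{weight} is a continuous real function $\phi$ with $c_\phi\omega\le i\partial\db\phi\le C_\phi\omega$ in the sense of currents, where $c_\phi>0$. For a continuous real function $v$, we write $[v]\le\varepsilon$ if $-\varepsilon\omega\le i\partial\db v\le\varepsilon\omega$. Consider three conditions on the scale.
\begin{enumerate}
\item[(G1)] $\sup_x\int_G e^{-\kappa d_x}\,dV<\infty$ for every $\kappa>0$.
\item[(G2)] For each $R$ there is $R'$ such that the convex hull of $B(z,R)$ lies in $B(z,R')$ for all $z$.
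\item[(G3)] For each $\varepsilon>0$ there is $C$ such that every $1$-Lipschitz $u$ admits $v$ with $[v]\le\varepsilon$ and $|u-v|\le C$.
\end{enumerate}
We call $\rho$ \emph{tame} if it satisfies (G1), (G2) and, when $n\ge2$, also (G3). For $n=1$, condition (G3) follows from the other two (Proposition~\ref{p:flat}). Section~\ref{s:ex} shows that the following scales are tame.
\begin{itemize}
\item \emph{Doubling scales.} Let $\phi$ be subharmonic on $\C$ with $\Delta\phi$ a nonzero doubling measure, and let $\rho(z)$ be the radius of the disk of mass one about $z$. Up to a bounded term, $\phi$ is then a weight.
\item \emph{Slowly varying scales.} These are the scales, in any dimension, with $|\nabla\rho(z)|\to0$ as $z\to\infty$, that is, as $z$ leaves every compact subset of $G$.
\end{itemize}
The second class covers $|z|^2$ and $(1+|z|^2)^\beta$, $\beta>0$, on $\C^n$. In one variable, after smoothing near the origin, it covers $e^{|z|}$ and $\log^\beta|z|$, $\beta>2$, on the plane, and $(1-|z|)^{-\beta}$, $\beta>0$, on the disk. It also covers every weight whose complex Hessian is comparable to one of these.

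\subsection{Normalized restriction and the central question}

Fix a partition of $G$ into Borel \emph{cells} $Q_k$, $k\in\mathbb N$, with $B(z_k,r_0)\subset Q_k\subset B(z_k,r_1)$ for fixed $r_0,r_1>0$. A \emph{lattice} is a quasi-Banach sequence space $E$ that contains the unit vectors $e_k$ and is solid: if $|c'|\le|c|$ and $c\in E$, then $c'\in E$ and $\|c'\|_E\le\|c\|_E$. For a function $g$ on $G$, set
\[
\|g\|_E:=\Bigl\|\bigl(\sup\nolimits_{Q_k}|g|\bigr)_k\Bigr\|_E .
\]
Functions on a subset $\Lambda\subset G$ are extended by zero, and $E(\Lambda)$ consists of those with $\|g\|_E<\infty$. Define
\[
\F_{\phi,E}:=\{f\in H(G):\|fe^{-\phi}\|_E<\infty\},\qquad R_\Lambda f:=(fe^{-\phi})|_\Lambda ,
\]
and write $\F_\phi^\infty$ when $E=\ell^\infty$. The map $R_\Lambda:\F_{\phi,E}\to E(\Lambda)$ is always bounded. We call $\Lambda$ \emph{sampling} if $R_\Lambda$ is bounded below, and \emph{interpolating} if it is onto.

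\begin{center}
\emph{For which lattices $E$ are these two properties governed by the usual densities?}
\end{center}

Two cells \emph{touch} if their closures meet. We call $E$ \emph{local} if the operator
\[
(\N c)_k:=\max\{|c_j|:Q_j\text{ touches }Q_k\}
\]
is bounded on $E$. For $\rho\equiv1$ and unit cubes, this says that each shift is bounded, with no restriction on the growth of the norms. Examples include radial--angular and Cartesian mixed norms and all rearrangement-invariant lattices. Locality is preserved under multiplication by $(e^{u(z_k)})_k$ for any Lipschitz $u$. We assume no convexity, no Fatou property, and no density of the finite sequences. Section~\ref{s:mixed} compares these quasi-norms with integral ones.

\subsection{Related work and context}

Seip's theorems were extended to $\Delta\phi\asymp1$ in \cite{BO,OS}. Marco, Massaneda and Ortega-Cerd\`a \cite{MMO} treated doubling weights and $L^p$ norms, $1\le p\le\infty$, with additional factors of polynomial growth. Borichev, Dhuez and Kellay \cite{BDK} treated the same exponents for rapidly growing \emph{radial} weights, assuming monotonicity and one of two regularity conditions on $\rho$. Related results on finite Riemann surfaces are in \cite{SV,Va}.

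For $\rho\equiv1$ in $\C^n$, Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite{GHOR} proved independence of $p\in[1,\infty]$ and strict necessary density conditions. Hu, Wang and Zeng \cite{HWZ} obtained strict necessary conditions for nonradial exponential weights on the ball, also for $1\le p\le\infty$. Densities do not characterize sampling or interpolation when $n\ge2$. Solid norms and their traces are standard in coorbit theory \cite{FG,Ra}, where sufficiently fine sets are known to be sampling.

The closest result is \cite{FT}. Its necessity proofs transfer the lower bound of a localized matrix from a mixed sequence space to $\ell^2$, using \cite{SS}. That principle is false for general local lattices. If $S$ is the shift on $\mathbb Z$, then $I-S$ is invertible on $\{c:(2^kc_k)\in\ell^2\}$ but is not bounded below on $\ell^2$. Holomorphy therefore has to enter the transfer.

\subsection{Main results}

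Let $n=1$ and $\mu:=\Delta\phi\,dm$. For a Borel set $U\Subset G$, let $U^\partial$ be the set of $z$ such that $B(z,1)$ meets both $U$ and $G\setminus U$. For separated $\Lambda$, define
\begin{align*}
D^-_\phi(\Lambda)&:=\sup\{t:\exists K\ \forall U,\quad t\mu(U)\le2\pi\#(\Lambda\cap U)+KV(U^\partial)\},\\
D^+_\phi(\Lambda)&:=\inf\{t:\exists K\ \forall U,\quad 2\pi\#(\Lambda\cap U)\le t\mu(U)+KV(U^\partial)\}.
\end{align*}
Counting up to a boundary term goes back to Landau \cite{La}; compare also \cite{BW}. Corollary~\ref{c:explicit} gives versions in terms of disks.

\begin{theorem}[Sampling theorem]\label{t:samp}
Let $n=1$, let $\phi$ be a weight for a tame scale, and let $E$ be local. A set $\Lambda\subset G$ is sampling for $\F_{\phi,E}$ if and only if it contains a separated set $\Gamma$ with $D^-_\phi(\Gamma)>1$.
\end{theorem}

\begin{theorem}[Interpolation theorem]\label{t:int}
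Under the same hypotheses, $\Lambda$ is interpolating for $\F_{\phi,E}$ if and only if it is separated and $D^+_\phi(\Lambda)<1$. In that case $R_\Lambda$ has a bounded linear right inverse.
\end{theorem}

\begin{theorem}[Independence of the quasi-norm]\label{t:univ}
Let $n\ge1$, let $\phi$ be a weight for a tame scale, and let $E$ be local. Then $\F_{\phi,E}$ and $\F_\phi^\infty$ have the same sampling sets and the same interpolating sets. For every interpolating set, $R_\Lambda$ has a bounded linear right inverse.
\end{theorem}

In particular, the strict density inequalities of \cite{GHOR} hold for every local lattice. The hypothesis on $E$ cannot be weakened.

\begin{theorem}[Necessity of locality]\label{t:loc}
Let $\phi$ be a weight for a tame scale, and let $E$ be any lattice. If, for some $R$, every $R$-separated set is interpolating for $\F_{\phi,E}$, then $E$ is local. For $n=1$, the conclusion of Theorem~\ref{t:int} therefore holds if and only if $E$ is local.
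\end{theorem}

\begin{corollary}\label{c:explicit}
Write $D(z,r)$ for a Euclidean disk, and put
\[
\Theta_\Lambda(z,R):=\frac{2\pi\#(\Lambda\cap D(z,R\rho(z)))}{\mu(D(z,R\rho(z)))}.
\]
In Theorems~\ref{t:samp} and~\ref{t:int}, one may replace $D^-_\phi$ and $D^+_\phi$ by
\begin{enumerate}
\item[(a)] $\liminf_{R\to\infty}\inf_z\Theta$ and $\limsup_{R\to\infty}\sup_z\Theta$, for doubling weights;
\item[(b)] $\liminf_{R\to\infty}\liminf_{z\to\infty}\Theta$ and $\limsup_{R\to\infty}\limsup_{z\to\infty}\Theta$, for slowly varying scales.
\end{enumerate}
\end{corollary}

Part (a) extends \cite[Theorems A and B]{MMO} to all local lattices, and contains \cite[Theorems 1.1 and 1.2]{FT}. Part (b) also removes radial symmetry, monotonicity and the extra regularity conditions from \cite{BDK}. Neither (G1) nor (G2) can be omitted; see Section~\ref{s:sharp}.

\subsection{Proof architecture}

The central tool is (G3). In one variable it follows from a resolvent estimate, which is an analytic relative of the sublinear escape of random walks under subexponential growth \cite{Ca}. The same estimate turns density conditions into bounded potentials. We combine these with singular weights of the type introduced in \cite{BO}.

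To pass between lattices, we absorb the numbers $\|e_k\|_E$ into $\phi$. The resulting quasi-norm lies between an $\ell^s$ quasi-norm and the supremum norm. A commutator argument with slowly varying cutoffs, adapted from \cite{Sj,SS,FT}, then yields estimates in the supremum norm. These estimates are stable under perturbations of small curvature. By (G3), such perturbations can cancel the absorbed factor and add any exponential rate of decay. Obtaining localization and strictness by perturbing the weight is an idea of Beurling's, used for Fock spaces in \cite{Se92,OS,MMO}.

\subsection{Organization}

Section~\ref{s:tools} contains the analytic tools, and Section~\ref{s:pot} the potential theory. Sufficiency is proved in Section~\ref{s:suff}. Sections~\ref{s:dbar} and~\ref{s:transfer} prove Theorem~\ref{t:univ}, and Section~\ref{s:nec} proves the necessity statements. Section~\ref{s:ex} treats examples and mixed norms.

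\section{Analytic tools and structural inputs}\label{s:tools}

\subsection{Additional notation}

Until Section~\ref{s:ex}, the scale is tame. We write $|f|_\phi:=|f|e^{-\phi}$. Implicit constants may depend on the scale, the cells, $E$, $\Lambda$, $c_\phi$ and $C_\phi$, but never on base points. The notation $v\approx u$ means that $|v-u|$ is bounded by such a constant. By homogeneity, (G3) applies to functions with any fixed Lipschitz constant.

Integration along curves gives
\begin{equation}\label{e:geom}
\Bigl|\log\frac{\rho(z)}{\rho(w)}\Bigr|\le d(z,w),\qquad |z-w|\le(e^{d(z,w)}-1)\rho(z).
\end{equation}
Also, $d(z,w)\le2|z-w|/\rho(z)$ if $|z-w|\le\rho(z)/2$. Hence closed balls are compact, $d$ is geodesic and unbounded, and $V(B(z,r))\asymp_r1$. By (G1), for every $\kappa>0$ and every separated $\Gamma$, in particular for $\Gamma=\{z_k\}$,
\begin{equation}\label{e:sum}
V(B(x,R))\lesssim_\kappa e^{\kappa R},\qquad \sum_{\gamma\in\Gamma}e^{-\kappa d(x,\gamma)}\lesssim_{\kappa,\Gamma}1 .
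\end{equation}

\subsection{Analytic inputs}

We use the following standard results.

\smallskip\noindent
(F1) \emph{Aoki--Rolewicz.} For each lattice there is $s\in(0,1]$ with $\|\sum_i|c^{(i)}|\|_E^s\lesssim\sum_i\|c^{(i)}\|_E^s$. Consequently $\F_{\phi,E}$ and $E(\Lambda)$ are complete, and the open mapping theorem applies to them.

\smallskip\noindent
(F2) \emph{H\"ormander's estimate} \cite[Theorem 2.2.1$'$]{Ho}. Let $\varphi$ be plurisubharmonic on a pseudoconvex domain, with $i\partial\db\varphi\ge\ell\,i\partial\db|z|^2$ for a continuous $\ell>0$. If $\eta$ is a $\db$-closed $(0,q)$-form, $q\ge1$, then $\db w=\eta$ has a solution with
$\int|w|^2e^{-\varphi}dm\le\int|\eta|^2\ell^{-1}e^{-\varphi}dm$, provided the right side is finite.

\smallskip\noindent
(F3) \emph{Ohsawa--Takegoshi} \cite{OT}. Let $\varphi$ be subharmonic on $G\subset\C$, with $\varphi(x)>-\infty$, and let $r>0$. There is $f\in H(G)$ with $f(x)=1$ and
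\[
\int_G|f|^2e^{-\varphi}\bigl(1+|z-x|^2/r^2\bigr)^{-2}dm\le Cr^2e^{-\varphi(x)},
\]
where $C$ is absolute.

\smallskip\noindent
(F4) \emph{Interior estimates.} If $|\rho^2\Delta b|\le K$ on $B(z,1)$, then $b$ is $C^1$ there, and on $B(z,\frac12)$ we have $|b|+\rho|\nabla b|\lesssim K+\int_{B(z,1)}|b|\,dV$. If $b\ge1$ and $|\rho^2\Delta b|\le K$ on $G$, Harnack's inequality gives $b(z)\lesssim_Kb(w)$ for $d(z,w)\le2$. We also use Kato's inequality $\Delta b_+\ge\one_{\{b>0\}}\Delta b$.

\subsection{Local holomorphic normalization}

\begin{lemma}\label{l:gauge}
If $[v]\le\varepsilon$, then on every ball $B(z,R)$ there is a holomorphic $h$ with $|v-\re h|\le C_R\varepsilon$.
\end{lemma}

\begin{proof}
Rescale so that $\rho(z)=1$. Let $U\subset U'$ be the convex hulls of $B(z,R)$ and $B(z,R+1)$. By (G2) and \eqref{e:geom}, $U'\Subset G$ has diameter $\lesssim_R1$, and $\rho\asymp_R1$ on $U'$. Moreover, $U'$ contains a Euclidean neighborhood of $U$ of width $\gtrsim_R1$. After mollifying, we may assume that $v$ is smooth on $U'$.

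The Poincar\'e homotopy formula gives a real $1$-form $\gamma$ on $U'$ whose exterior derivative is $i\partial\db v$, with $|\gamma|\lesssim_R\varepsilon$. Its $(0,1)$-part is $\db$-closed. By (F2) with $\varphi=|\cdot-z|^2$, it equals $\db w$ with $\|w\|_{L^2(U')}\lesssim_R\varepsilon$. Then $v_1:=2\operatorname{Im}w$ satisfies $\partial\db v_1=\partial\db v$, so $v-v_1=\re h$ on $U'$. Interior estimates give $|v_1|\lesssim_R\varepsilon$ on $U$.
\end{proof}

Take $v=\phi$. By (F4), $\phi-\re h$ is bounded and Lipschitz near $z$. Apply the submean inequality and Cauchy's estimate to $fe^{-h}$. For $f$ holomorphic on $B(z,1)$, $t>0$ and $w\in B(z,1)$, this gives
\begin{gather}
|f|_\phi^t(z)\lesssim_t\int_{B(z,1)}|f|_\phi^t\,dV,\label{e:mean}\\
\bigl||f|_\phi(w)-|f|_\phi(z)\bigr|\lesssim d(z,w)\sup_{B(z,1)}|f|_\phi.\label{e:osc}
\end{gather}

\subsection{Local lattices and localized synthesis}

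For $A>0$, put $\M_Ag(z):=\sup_we^{-Ad(z,w)}|g(w)|$.

\begin{lemma}\label{l:lattice}
If $E$ is local, there are $a>0$ and an $a$-Lipschitz function $u_E$ such that, for all $g$, all $x\in G$ and all $\kappa>0$,
\[
\|\M_ag\|_E\lesssim\|g\|_E,\qquad
\sup_G|g|e^{u_E}\lesssim\|g\|_E\lesssim_\kappa\sup_G|g|e^{u_E+\kappa d_x}.
\]
\end{lemma}

\begin{proof}
A geodesic of length at most one meets at most $J$ cells, for some fixed $J$. By connectedness, any two of these cells are linked by a chain of at most $J$ touching steps. With $c_k:=\sup_{Q_k}|g|$, it follows that
\[
\sup_{Q_k}\M_ag\le\sum_{j\ge1}e^{-a(j-1)}(\N^{Jj}c)_k .
\]
Choose $e^a>2\|\N\|^J$ and use (F1) to get the first estimate.

Put $m_k:=\|e_k\|_E$. The first estimate, applied to $\one_{\{z_k\}}$, gives $m_j\lesssim e^{ad(z_j,z_k)}m_k$. Hence $u_E(z):=\sup_k(\log m_k-a\,d(z,z_k))$ is $a$-Lipschitz, and $e^{u_E}\asymp m_k$ on $Q_k$. Finally,
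$\sup_km_kc_k\le\|c\|_E\lesssim(\sum_k(m_kc_k)^s)^{1/s}$, and \eqref{e:sum} completes the proof.
\end{proof}

The following two properties of $\Lambda$ do not involve a lattice.
\begin{enumerate}
\item[(S)] For all $A>0$, $x\in G$ and $f\in H(G)$ with $|f|_\phi e^{-Ad_x}$ bounded,
\[
|f|_\phi(x)\lesssim_A\sup_\Lambda|f|_\phi e^{-Ad_x}.
\]
\item[(I)] $\Lambda$ is separated, and for every $A>0$ there are $L_\lambda\in H(G)$, $\lambda\in\Lambda$, with $R_\Lambda L_\lambda=\one_{\{\lambda\}}$ and $|L_\lambda|_\phi\lesssim_Ae^{-Ad_\lambda}$.
\end{enumerate}

\begin{lemma}\label{l:crit}
Let $E$ be local. If \textup{(S)} holds, then $\Lambda$ is sampling for $\F_{\phi,E}$. If \textup{(I)} holds, then $R_\Lambda:\F_{\phi,E}\to E(\Lambda)$ has a bounded linear right inverse.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:lattice}, every $g$ with $\|g\|_E<\infty$ is $O(e^{ad_x})$. Thus (S) with $A=a$ gives $|f|_\phi\lesssim\M_a(R_\Lambda f)$ for $f\in\F_{\phi,E}$. Under (I), take $A=a+1$ and $c\in E(\Lambda)$. By \eqref{e:sum}, the series $f=\sum_\lambda c_\lambda L_\lambda$ converges locally uniformly, and $|f|_\phi\lesssim\M_ac$. In both cases the boundedness of $\M_a$ finishes the proof.
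\end{proof}

\section{Local geometry and bounded potentials}\label{s:pot}

In this section $n=1$ and $\LL:=\rho^2\Delta$, so that $\mu=\LL\phi\,dV$ and $\LL\phi\asymp1$. Only (G1) and (G2) are used.

\subsection{Inequalities up to a boundary term}

For bounded measurable $g$, we write $g\preceq0$ \emph{with constant $K$} if
\[
\int_Ug\,dV\le KV(U^\partial)\qquad\text{for all Borel sets }U\Subset G.
\]
We write $g_1\preceq g_2$ if $g_1-g_2\preceq0$ with some constant. The unit ball about any boundary point of $U$ lies in $U^\partial$. Hence, by Fubini's theorem, for nonempty $U\Subset G$ and $r\ge1$,
\begin{equation}\label{e:bdry}
V(U^\partial)\gtrsim1,\qquad
V(\{z:B(z,r)\text{ meets }U\text{ and }G\setminus U\})\lesssim_rV(U^\partial).
\end{equation}

\begin{lemma}\label{l:div}
If $\rho|\nabla b|\le K$, $|g|\le K$ and $\LL b\ge g$, then $g\preceq0$ with constant $3K$.
\end{lemma}

\begin{proof}
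Let $\chi:=(1-2d(\cdot,U))_+$. Both $\chi-\one_U$ and $\nabla\chi$ vanish outside $U^\partial$, and
\[
\int g\chi\,dV\le-\int\nabla b\cdot\nabla\chi\,dm\le2KV(U^\partial).\qedhere
\]
\end{proof}

For bounded $g$ and $\delta>0$, there is a function $b$ on $G$ with
\begin{equation}\label{e:res}
\delta b-\LL b=g,\qquad\delta|b|\le\|g\|_\infty .
\end{equation}
To obtain it, solve the Dirichlet problems on an exhaustion of $G$, apply the maximum principle, and pass to a limit by (F4). Any such $b$ satisfies $|\LL b|\le2\|g\|_\infty$, so $\rho|\nabla b|$ is bounded.

\begin{proposition}\label{p:res}
Given $K,\varepsilon>0$, there is $\delta>0$ with the following property. If $|g|\le K$ and $g\preceq0$ with constant $K$, then every solution of \eqref{e:res} satisfies $\delta b\le\varepsilon$. In particular, $\beta:=-b$ is bounded and $\LL\beta\ge g-\varepsilon$.
\end{proposition}

\begin{proof}
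Let $\zeta\ge0$ be Lipschitz with compact support. Let $\bar\zeta$ be equal, on each cell, to the $V$-average of $\zeta$ over that cell. Applying the hypothesis to the level sets of $\bar\zeta$ gives
\[
\int g\zeta\,dV\le K\int|\zeta-\bar\zeta|\,dV+K\int\operatorname*{osc}_{B(z,1)}\bar\zeta\,dV(z).
\]
Use the Poincar\'e inequality on the convex hulls of the balls $B(z_k,3r_1+1)$. These have bounded overlap by (G2), so
\begin{equation}\label{e:funct}
\int g\zeta\,dV\le C_0\int\rho|\nabla\zeta|\,dV,\qquad C_0=C_0(K).
\end{equation}

Suppose that $\delta<\min\{1,K\}$ and $\delta b(x)>\varepsilon$ at some point $x$. Put
\[
w:=b-d_x,\qquad\zeta:=(e^{\kappa w}-1)_+,\qquad\kappa:=\varepsilon/(C_0+1)^2 .
\]
The function $\zeta$ vanishes outside $B(x,K/\delta)$. Test \eqref{e:res} against $\zeta$, and use \eqref{e:funct} and $\nabla b=\nabla w+\nabla d_x$:
\[
\delta\int b\zeta\,dV
\le\kappa\int_{\{w>0\}}e^{\kappa w}\bigl((C_0+1)\rho|\nabla w|-\rho^2|\nabla w|^2\bigr)dV
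\le\frac\varepsilon4\int_{\{w>0\}}(\zeta+1)\,dV .
\]
Therefore
\[
\int\Bigl(\delta b-\frac\varepsilon4\Bigr)\zeta\,dV\le\frac\varepsilon4V(B(x,K/\delta)).
\]
Where the integrand is negative we have $0<b<\varepsilon/(4\delta)$, so the integrand is at least $-\frac\varepsilon4e^{\kappa\varepsilon/(4\delta)}$. By (F4), $\delta b$ is Lipschitz with a constant depending only on $K$. Thus $\delta b\ge\varepsilon/2$ on $B(x,r)$ for some $r=r(K,\varepsilon)\le1$, and there $\zeta\ge e^{\kappa\varepsilon/(2\delta)-\kappa}-1$. We conclude that
\[
e^{\kappa\varepsilon/(2\delta)}\lesssim_{K,\varepsilon}e^{\kappa\varepsilon/(4\delta)}\,V(B(x,K/\delta)).
\]
For small $\delta$ this contradicts \eqref{e:sum}.
\end{proof}

\begin{proposition}\label{p:flat}
For $n=1$, conditions \textup{(G1)} and \textup{(G2)} imply \textup{(G3)}.
\end{proposition}

\begin{proof}
Let $u$ be $1$-Lipschitz. Averaging with a smooth partition of unity at scale $\rho$ gives $u_1$ with $|u-u_1|+\rho|\nabla u_1|+|\LL u_1|\lesssim1$. Put $g:=\LL u_1$. By Lemma~\ref{l:div}, both $g\preceq0$ and $-g\preceq0$, with a constant independent of $u$. Proposition~\ref{p:res} gives $\delta$, independent of $u$, such that a solution of \eqref{e:res} satisfies $\delta|b|\le\varepsilon$. Then $v:=u_1+b$ satisfies $|\LL v|=\delta|b|\le\varepsilon$ and $|v-u|\le C+\varepsilon/\delta$.
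\end{proof}

\subsection{The singular weight of a separated set}

Let $\Lambda$ be separated. Choose $\tau>0$ so small that the disks $D_\lambda:=D(\lambda,r_\lambda)$, $r_\lambda:=\tau\rho(\lambda)$, have disjoint closures contained in $B(\lambda,\frac12)$. On $D_\lambda$ put
\[
\sigma_\Lambda(z):=\log\frac{|z-\lambda|}{r_\lambda}+\frac12\Bigl(1-\frac{|z-\lambda|^2}{r_\lambda^2}\Bigr),
\qquad\nu_\Lambda(z):=\frac{2\rho(z)^2}{r_\lambda^2},
\]
and let both functions vanish elsewhere. Then $\sigma_\Lambda\le0$, the function $\nu_\Lambda$ is bounded, and
\[
\Delta\sigma_\Lambda=2\pi\sum_{\lambda\in\Lambda}\delta_\lambda-\nu_\Lambda\,dV .
\]
A disk that meets both $U$ and its complement lies in $U^\partial$. Hence $\int_U\nu_\Lambda\,dV=2\pi\#(\Lambda\cap U)+O(V(U^\partial))$, and so
\begin{equation}\label{e:dens}
D^-_\phi(\Lambda)=\sup\{t:t\LL\phi\preceq\nu_\Lambda\},\qquad
D^+_\phi(\Lambda)=\inf\{t:\nu_\Lambda\preceq t\LL\phi\}.
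\end{equation}

\section{Sufficiency}\label{s:suff}

We continue to assume $n=1$. By Lemma~\ref{l:crit}, it is enough to prove (I) and (S).

\subsection{Interpolation sufficiency}

\begin{lemma}\label{l:peak}
Let $\Phi$ be subharmonic on $G$, with $\LL\Phi\ge\varepsilon>0$ and $\Phi(x)>-\infty$. For every $A\ge0$ there is $f\in H(G)$ with
\[
f(x)=e^{\Phi(x)},\qquad\int_G|f|^2e^{-2\Phi+2Ad_x}\,dV\lesssim_{\varepsilon,A}1 .
\]
\end{lemma}

\begin{proof}
Choose $v\approx(A+3)d_x$ with $|\LL v|\le\varepsilon$. Apply (F3) with $\varphi=2(\Phi-v)$ and $r=\rho(x)$. By \eqref{e:geom}, $r^{-2}(1+|z-x|^2/r^2)^{-2}\ge e^{-6d_x}\rho^{-2}$, and the estimate follows.
\end{proof}

\begin{theorem}\label{t:intsuff}
If $\Lambda$ is separated and $D^+_\phi(\Lambda)<1$, then \textup{(I)} holds.
\end{theorem}

\begin{proof}
By \eqref{e:dens}, $\nu_\Lambda-\LL\phi+2\varepsilon\preceq0$ for some $\varepsilon>0$. Proposition~\ref{p:res} gives a bounded $\beta$ with $\LL\beta\ge\nu_\Lambda-\LL\phi+\varepsilon$. For $\lambda\in\Lambda$, put
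\[
\Phi:=\phi+\beta+\sigma_\Lambda-\log\frac{|z-\lambda|}{\rho(\lambda)} .
\]
Then $\LL\Phi\ge\varepsilon$, $\Phi\le\phi+C$ and $\Phi(\lambda)\ge\phi(\lambda)-C$. Take $f$ from Lemma~\ref{l:peak} with $x=\lambda$. It vanishes at the other points of $\Lambda$, since $e^{-2\Phi}$ is not integrable near them. By \eqref{e:mean}, $|f|_\phi\lesssim_Ae^{-Ad_\lambda}$. Set $L_\lambda:=e^{\phi(\lambda)-\Phi(\lambda)}f$.
\end{proof}

\subsection{Sampling sufficiency}

\begin{theorem}\label{t:sampsuff}
If $\Lambda$ contains a separated set $\Gamma$ with $D^-_\phi(\Gamma)>1$, then \textup{(S)} holds.
\end{theorem}

\begin{proof}
By \eqref{e:dens}, there are $t\in(0,1)$ and $\varepsilon>0$ with $\LL\phi+2\varepsilon\preceq t\nu_\Gamma$. Choose a bounded $\beta$ with $\LL\beta\ge\LL\phi+\varepsilon-t\nu_\Gamma$. Let $F:=|f|_\phi e^{-Ad_x}$, normalized by $\sup_GF=1$, and put $S:=\sup_\Gamma F$. For $0<\eta<1$, \eqref{e:osc} gives $F\lesssim_AS+\eta$ on the closed disks $\overline{D(\gamma,\eta r_\gamma)}$, $\gamma\in\Gamma$.

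Let $y$ lie outside these disks. Choose $v\approx Ad_x+d_y$ with $|\LL v|\le\varepsilon$. The function
\[
W:=\log|f|-\phi-t\sigma_\Gamma+\beta-v
\]
is subharmonic on $G\setminus\Gamma$. Outside the small disks it tends to $-\infty$ at infinity. On their boundaries, $e^W\lesssim_A\eta^{-t}(S+\eta)$. The maximum principle gives
\[
F(y)\lesssim_Ae^{W(y)}\lesssim_A\eta^{-t}(S+\eta).
\]
Hence $1\lesssim_A\eta^{-t}S+\eta^{1-t}$. Choosing $\eta$ small gives $S\gtrsim_A1$, which implies (S).
\end{proof}

\section{Localized solutions of the $\db$-equation}\label{s:dbar}

In this section and the next, $n$ is arbitrary. Condition (G3) is now available in every dimension.

\subsection{A solution operator with prescribed decay}

Fix a partition of unity $(\chi_k)$ consisting of uniformly Lipschitz nonnegative functions, with $\chi_k$ supported in $B(z_k,r_1+1)$. For a $(0,q)$-form $\eta$, put
\[
|\eta|_\phi:=\rho^q|\eta|e^{-\phi},\qquad\|\eta\|_k^2:=\int_{Q_k}|\eta|_\phi^2\,dV .
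\]

\begin{lemma}\label{l:T}
For every $A>0$ and $q\ge1$, there is a linear operator $T_q$, defined on compactly supported $\db$-closed $(0,q)$-forms in $L^2$, such that
\[
\db T_q\eta=\eta,\qquad\|T_q\eta\|_j\lesssim_A\sum_ke^{-Ad(z_j,z_k)}\|\eta\|_k .
\]
\end{lemma}

\begin{proof}
For each $k$, choose $v\approx Ad_{z_k}+(q-1-n)\log\rho$ with $[v]\le c_\phi/2$. Apply (F2) with $\varphi=2(\phi-v)$ and take minimal solutions. This gives a linear solution operator $S_k$ on closed $(0,q)$-forms with
\begin{equation}\label{e:Sk}
\int|S_k\eta|_\phi^2e^{2Ad_{z_k}}dV\lesssim_A\int|\eta|_\phi^2e^{2Ad_{z_k}}dV .
\end{equation}

We use the usual descending induction on the degree, starting from $T_q=0$ for $q>n$. Take $T_{q+1}$ for the rate $A+1$, and set
\[
\eta_k:=\chi_k\eta-T_{q+1}(\db\chi_k\wedge\eta).
\]
Each $\eta_k$ is closed, and only finitely many are nonzero. Since $T_{q+1}$ is linear and $\sum\db\chi_k=0$, we have $\sum\eta_k=\eta$. Moreover,
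\[
\|\eta_k\|_j\lesssim_Ae^{-(A+1)d(z_j,z_k)}\sum_{i:\,d(z_i,z_k)\le2r_1+1}\|\eta\|_i .
\]
By \eqref{e:sum} and \eqref{e:Sk}, the operator $T_q\eta:=\sum_kS_k\eta_k$ has the required properties.
\end{proof}

\subsection{Translated cutoffs}

\begin{lemma}\label{l:cut}
Let $A>0$, $x\in G$, $0<\kappa\le1$ and $\theta:=e^{-\kappa d_x}$. For every $f\in\F_\phi^\infty$ there is $g\in H(G)$ with
\[
|g-\theta f|_\phi\lesssim_A\kappa\min\bigl\{\theta\,\M_A(|f|_\phi),\ \M_A(\theta|f|_\phi)\bigr\}.
\]
\end{lemma}

\begin{proof}
Take $T_1$ for the rate $A+3$, and put $f_k:=\chi_kf-T_1(f\db\chi_k)$. These functions are holomorphic. By \eqref{e:mean},
\[
|f_k|_\phi(z)\lesssim_Ae^{-(A+3)d(z,z_k)}\sup_{B(z_k,r_1+1)}|f|_\phi .
\]
Let $\chi$ be the sum of the $\chi_k$ with $d(z_k,x)\le R$. The corresponding sum of the $f_k$ is $\chi f-T_1(f\db\chi)$. As $R\to\infty$, the support of $\db\chi$ leaves every compact set, so the last term tends to zero in $L^2_{\rm loc}$. Thus $\sum f_k=f$.

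Set $g:=\sum\theta(z_k)f_k$. Then $g-\theta f=\sum(\theta(z_k)-\theta)f_k$, and $|\theta(z_k)-\theta(z)|\le\kappa\theta(z)e^{d(z,z_k)}$. By \eqref{e:sum},
\[
|g-\theta f|_\phi\lesssim_A\kappa\,\theta\,\M_{A+1}(|f|_\phi).
\]
Both bounds follow, since $\theta(z)\le e^{d(z,w)}\theta(w)$.
\end{proof}

\begin{lemma}\label{l:glob}
Let $R\ge2$, and let $f$ be holomorphic on $B(x,R+2)$, with $|f|_\phi\le M$ where $d_x\ge R-2$. There is $g\in H(G)$ with
\[
|g-\one_{B(x,R)}f|_\phi\lesssim Me^{-|d_x-R|}.
\]
The constant is independent of $R$, and it depends on $\phi$ only through $c_\phi$ and $C_\phi$.
\end{lemma}

\begin{proof}
Let $\chi:=\min\{1,(R+1-d_x)_+\}$, and put $g:=\chi f-T_1(f\db\chi)$ with rate $2$. By \eqref{e:sum}, $\|T_1(f\db\chi)\|_j\lesssim Me^{-|d_x(z_j)-R|}$. Apply \eqref{e:mean} to $g-f$ at points where $d_x\le R-1$, and to $g$ at all other points.
\end{proof}

\section{Lattice-to-uniform transfers}\label{s:transfer}

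\subsection{A normalized quasi-norm}

Let $E$ be local, with $a$ and $u_E$ as in Lemma~\ref{l:lattice}. Choose $v_0\approx u_E$ with $[v_0]\le c_\phi/2$. For $E=\ell^\infty$, take $v_0=0$. Put
\[
\psi:=\phi-v_0,\qquad\|g\|':=\|ge^{-v_0}\|_E .
\]
Then $\psi$ is a weight, and $\|fe^{-\psi}\|'=\|fe^{-\phi}\|_E$. Since $e^{-v_0}\M_{2a}g\lesssim\M_a(ge^{-v_0})$, Lemma~\ref{l:lattice} becomes
\begin{equation}\label{e:norm}
\|\M_{2a}g\|'\lesssim\|g\|',\qquad\sup_G|g|\lesssim\|g\|'\lesssim_\kappa\sup_G|g|e^{\kappa d_x}.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{e:elem}
\kappa R+|t-R|\ge\tfrac\kappa2(R+t),\qquad0<\kappa\le1,\quad R,t\ge0 .
\end{equation}

\subsection{Sampling transfer}

\begin{theorem}\label{t:samptr}
Let $\Lambda$ be sampling for $\F_{\phi,E}$. There is $\varepsilon>0$ such that $\Lambda$ is sampling for $\F^\infty_{\psi+v}$, with a uniform constant, whenever $[v]\le\varepsilon$. Moreover, \textup{(S)} holds.
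\end{theorem}

\begin{proof}
\emph{Step 1: localization.} Let $f\in\F_\psi^\infty$ and $\theta=e^{-\kappa d_x}$. By \eqref{e:norm}, $\|\theta|f|_\psi\|'$ is finite. Lemma~\ref{l:cut}, for the weight $\psi$ and $A=2a$, gives $g\in\F_{\phi,E}$ with
$\||g-\theta f|_\psi\|'\lesssim\kappa\|\theta|f|_\psi\|'$. The sampling inequality for $g$ yields
\[
\|\theta|f|_\psi\|'\lesssim\|\one_\Lambda\theta|f|_\psi\|'+\kappa\|\theta|f|_\psi\|',
\]
with a constant independent of $\kappa$ and $x$. Fix $\kappa$ small enough to absorb the last term. By \eqref{e:norm},
\begin{equation}\label{e:locsamp}
|f|_\psi(x)\lesssim\sup_\Lambda|f|_\psi e^{-\kappa d_x/2},\qquad f\in\F_\psi^\infty,\ x\in G.
\end{equation}

\emph{Step 2: perturbation.} Let $R$ be large, and let $\varepsilon:=1/C_{R+2}$, with $C_{R+2}$ from Lemma~\ref{l:gauge}. Suppose that $[v]\le\varepsilon$ and $\sup_G|f|_{\psi+v}=1$. Choose $x$ with $|f|_{\psi+v}(x)\ge\frac12$, and choose $h$ with $|v-\re h|\le1$ on $B(x,R+2)$. On this ball, $|fe^{-h}|_\psi$ is within a factor $e$ of $|f|_{\psi+v}$.

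Lemma~\ref{l:glob}, applied to $fe^{-h}$ and $\psi$, gives $g\in\F_\psi^\infty$ with
\[
|g|_\psi(x)\ge\frac1{2e}-Ce^{-R},\qquad
\sup_\Lambda|g|_\psi e^{-\kappa d_x/2}\le e\sup_\Lambda|f|_{\psi+v}+Ce^{-\kappa R/2}.
\]
Here $C$ is independent of $R$ and $v$. Insert $g$ in \eqref{e:locsamp} and fix $R$ large. We obtain $\sup_\Lambda|f|_{\psi+v}\gtrsim1$.

\emph{Step 3: return to $\phi$.} Given $A$ and $x$, use (G3) to choose $v\approx u_E+Ad_x$ with $[v]\le\varepsilon$. Then $|f|_{\psi+v}\asymp_A|f|_\phi e^{-Ad_x}$, and Step 2 gives (S).
\end{proof}

\subsection{Interpolation transfer}

\begin{theorem}\label{t:inttr}
Let $\Lambda$ be interpolating for $\F_{\phi,E}$. There is $\varepsilon>0$ such that $\Lambda$ is interpolating for $\F^\infty_{\psi+v}$, with a uniform bound for the interpolants, whenever $[v]\le\varepsilon$. Moreover, \textup{(I)} holds.
\end{theorem}

\begin{proof}
By the open mapping theorem, every $c$ on $\Lambda$ with $\|c\|'<\infty$ equals $(fe^{-\psi})|_\Lambda$ for some $f$ with $\||f|_\psi\|'\lesssim\|c\|'$. Taking $c=\one_{\{\lambda\}}$ and using \eqref{e:norm} and \eqref{e:osc}, we see that $\Lambda$ is separated.

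\emph{Step 1: localization.} Fix $\lambda\in\Lambda$ and let $\theta=e^{-\kappa d_\lambda}$. Suppose that $\|c/\theta\|'\le M$. Choose $f$ with $fe^{-\psi}=c/\theta$ on $\Lambda$ and $\||f|_\psi\|'\lesssim M$. Lemma~\ref{l:cut} and \eqref{e:norm} give $g\in H(G)$ with $\||g-\theta f|_\psi/\theta\|'\lesssim\kappa M$. For a small fixed $\kappa$, independent of $\lambda$, it follows that
\[
|g|_\psi\lesssim M\theta,\qquad\bigl\|\bigl(c-(ge^{-\psi})|_\Lambda\bigr)/\theta\bigr\|'\le M/2 .
\]
Start with $c=\one_{\{\lambda\}}$, repeat the construction on the successive errors, and sum. This gives $f_\lambda\in H(G)$ with
\[
(f_\lambda e^{-\psi})|_\Lambda=\one_{\{\lambda\}},\qquad|f_\lambda|_\psi\lesssim e^{-\kappa d_\lambda}.
\]

\emph{Step 2: perturbation.} Let $R$ be large, and let $[v]\le\varepsilon:=\min\{c_\psi/2,1/C_{R+2}\}$. Then $\psi+v$ is a weight with uniform bounds. By Lemma~\ref{l:gauge}, there is a holomorphic $h_\lambda$ on $B(\lambda,R+2)$ with $h_\lambda(\lambda)=v(\lambda)$ and $|v-\re h_\lambda|\le2$. Apply Lemma~\ref{l:glob} to $f_\lambda e^{h_\lambda}$ and the weight $\psi+v$, with $M\lesssim e^{-\kappa R}$. By \eqref{e:elem}, we get $g_\lambda\in H(G)$ with
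\[
|g_\lambda|_{\psi+v}\lesssim e^{-\kappa d_\lambda/2}\ \text{ on }G,\qquad
|g_\lambda e^{-\psi-v}-\one_{\{\lambda\}}|\lesssim e^{-\kappa R/2}e^{-\kappa d_\lambda/2}\ \text{ on }\Lambda .
\]
By \eqref{e:sum}, the map $c\mapsto\sum c_\lambda g_\lambda$ is bounded from $\ell^\infty(\Lambda)$ to $\F^\infty_{\psi+v}$. For a large fixed $R$, its composition with the normalized restriction differs from the identity by at most $\frac12$ in norm. A Neumann series gives interpolation with a uniform bound.

\emph{Step 3: return to $\phi$.} Given $A$ and $\lambda$, choose $v\approx u_E-Ad_\lambda$ with $[v]\le\varepsilon$. Then $|f|_{\psi+v}\asymp_A|f|_\phi e^{Ad_\lambda}$. A suitable multiple of the interpolant of $\one_{\{\lambda\}}$ in $\F^\infty_{\psi+v}$ is the function $L_\lambda$ required in (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
By Theorem~\ref{t:samptr}, sampling for one local lattice implies (S). By Lemma~\ref{l:crit}, (S) implies sampling for all of them, including $\ell^\infty$. The same argument applies to interpolation, with Theorem~\ref{t:inttr} and (I).
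\end{proof}

Taking $E=\ell^\infty$ and $v=(t-1)\phi$ in the two transfer theorems gives the following.

\begin{corollary}\label{c:open}
A sampling, respectively interpolating, set for $\F_\phi^\infty$ has the same property for $\F_{t\phi}^\infty$ when $t$ is close to $1$.
\end{corollary}

\section{Necessity}\label{s:nec}

In the first two subsections, $n=1$.

\subsection{Sampling necessity}

\begin{theorem}\label{t:sampnec}
If a separated set $\Gamma$ is sampling for $\F_\phi^\infty$, then $D^-_\phi(\Gamma)>1$.
\end{theorem}

\begin{proof}
Since $D^-_{t\phi}=t^{-1}D^-_\phi$, Corollary~\ref{c:open} reduces the claim to $D^-_\phi(\Gamma)\ge1$. Fix $0<\varepsilon<\inf\LL\phi$, and solve \eqref{e:res} with $g:=\LL\phi-\nu_\Gamma-\varepsilon$. We claim that $M:=\sup b$ has an upper bound independent of $\delta$. The constants below may depend on $\varepsilon$, but not on $\delta$.

Assume that $M>0$. Let $\Gamma'$ consist of those $\gamma\in\Gamma$ with $b>0$ on $\overline{D_\gamma}$, and put
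\[
\Phi:=\phi+b_+-M+\sigma_{\Gamma'}\le\phi .
\]
Kato's inequality gives $\LL b_+\ge-g\one_{\{b>0\}}$. Since $\nu_{\Gamma'}\le\nu_\Gamma\one_{\{b>0\}}$, it follows that $\LL\Phi\ge\varepsilon$.

The function $H:=M+1-b\ge1$ satisfies $|\LL H|\le2\|g\|_\infty$, so Harnack's inequality applies to it. First, $H\le2$ at some point. Within distance one of that point there is $x$ with $\sigma_{\Gamma'}(x)=0$, and there $H(x)\lesssim1$. Thus $\Phi(x)\ge\phi(x)-C$. Second, if $\gamma\in\Gamma\setminus\Gamma'$, then $H\ge M$ somewhere on $\overline{D_\gamma}$. Hence $H\ge cM$ on $B(\gamma,1)$ for some fixed $c\in(0,1)$, and so $\Phi\le\phi+1-cM$ on that ball.

Take $f$ from Lemma~\ref{l:peak} with $A=0$. It satisfies $|f|_\phi(x)\gtrsim1$ and vanishes on $\Gamma'$. By \eqref{e:mean}, $f\in\F_\phi^\infty$ and $|f|_\phi\lesssim e^{-cM}$ on $\Gamma\setminus\Gamma'$. The sampling inequality now gives $M\lesssim1$, as claimed.

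For small $\delta$ we therefore have $\LL(-b)=g-\delta b\ge g-\varepsilon$. By Lemma~\ref{l:div}, $\LL\phi-2\varepsilon\preceq\nu_\Gamma$. Let $\varepsilon\to0$ and use \eqref{e:dens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:samp}]
Sufficiency is Theorem~\ref{t:sampsuff} together with Lemma~\ref{l:crit}. Conversely, a sampling set for $\F_{\phi,E}$ is sampling for $\F_\phi^\infty$ by Theorem~\ref{t:univ}. By \eqref{e:osc}, so is a maximal $\eta$-separated subset of it, if $\eta$ is small. Apply Theorem~\ref{t:sampnec}.
\end{proof}

\subsection{Interpolation necessity}

\begin{theorem}\label{t:intnec}
If $\Lambda$ is interpolating for $\F_\phi^\infty$, then it is separated and $D^+_\phi(\Lambda)<1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:inttr}, (I) holds. By Corollary~\ref{c:open}, it is enough to prove $D^+_\phi(\Lambda)\le1$. Take the functions $L_\lambda$ with $A=2$. Using \eqref{e:osc}, choose $\tau$ so small that $|L_\lambda|_\phi\ge\frac12$ on $\overline{D_\lambda}$. Solve \eqref{e:res} with $g:=\nu_\Lambda-\LL\phi$. Again we bound $b$ from above, independently of $\delta$.

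Fix $\lambda\in\Lambda$. The function $F:=(z-\lambda)L_\lambda/\rho(\lambda)$ vanishes on $\Lambda$, and $|F|_\phi\lesssim e^{-d_\lambda}$ by \eqref{e:geom}. Hence $\log|F|-\sigma_\Lambda$ extends to a subharmonic function on $G$, with $\LL(\log|F|-\sigma_\Lambda)\ge\nu_\Lambda$. Put
\[
W:=\log|F|-\sigma_\Lambda-\phi+b .
\]
Then $\LL W\ge\delta b$, and $W\ge b-C$ on $\overline{D_\lambda}$. Using \eqref{e:osc} near the points of $\Lambda$, we also have $W\le b+C-d_\lambda$ on $G$. So $W$ attains its maximum. At a maximum point $b\le0$, since otherwise $W$ would be strictly subharmonic nearby. Hence $W\le C$ on $G$, and $b\le2C$ on $\overline{D_\lambda}$.

Now let $y\in G$. Choose $v\approx d_y$ with $|\LL v|\le\frac12\inf\LL\phi$. The function $b-v$ attains its maximum. Outside the closed disks, $\LL(b-v)\ge\delta b+\frac12\LL\phi$. Thus the maximum point lies in one of the disks or satisfies $b\le0$. In both cases $b(y)\le C'$, with $C'$ independent of $y$ and $\delta$.

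It follows that $\LL(-b)\ge g-C'\delta$. By Lemma~\ref{l:div}, $\nu_\Lambda\preceq\LL\phi+C'\delta$. Let $\delta\to0$.
\end{proof}

Theorem~\ref{t:int} follows from Theorems~\ref{t:univ}, \ref{t:intsuff} and~\ref{t:intnec} and Lemma~\ref{l:crit}.

\subsection{Necessity of locality}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
Split the ordered pairs $(j,k)$ of touching cells into finitely many families, so that distinct pairs $(j,k)$, $(j',k')$ in one family satisfy $d(z_j,z_{j'})>R+4r_1$. Fix a family and $c\in E$. For each pair in the family with $c_j\ne0$, choose $x_j\in\overline{Q_j}\cap\overline{Q_k}$.

Every $f\in\F_{\phi,E}$ satisfies $|f|_\phi\le\|fe^{-\phi}\|_E/\|e_i\|_E$ on $Q_i$. By \eqref{e:osc}, there are numbers $K_j$, independent of $f$, with
\[
\bigl||f|_\phi(z)-|f|_\phi(x_j)\bigr|\le K_j\|fe^{-\phi}\|_E\,d(z,x_j),\qquad z\in B(x_j,1).
\]
Choose $\lambda_j\in Q_j\cap B(x_j,1)$ with $K_jd(\lambda_j,x_j)\le|c_j|/j$. These points are $R$-separated, so some $f\in\F_{\phi,E}$ satisfies $(fe^{-\phi})(\lambda_j)=c_j$. For all but finitely many pairs,
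\[
\sup_{Q_k}|f|_\phi\ge|f|_\phi(x_j)\ge|c_j|/2 .
\]
Thus the sequence with entry $c_j$ in place $k$, for $(j,k)$ in the family, belongs to $E$. Summing over the families gives $\N c\in E$. If $\N$ were unbounded, we could choose $\|c^{(i)}\|_E\le2^{-i}$ with $\|\N c^{(i)}\|_E\ge i$. Then $c=\sum|c^{(i)}|$ would lie in $E$ while $\N c$ would not. So $E$ is local.

For the last assertion, let $n=1$ and let $\Lambda$ be $R$-separated, with $R\ge2$. The balls $B(\lambda,R/2)$ are disjoint. Each has volume $\gtrsim R$, since it contains a geodesic of length comparable to $R$. By \eqref{e:bdry}, at most $C_RV(U^\partial)$ of them meet both $U$ and its complement. Hence $D^+_\phi(\Lambda)\lesssim1/R$, which is less than $1$ for large $R$.
\end{proof}

\section{Examples and mixed norms}\label{s:ex}

\subsection{Doubling weights}

Let $\Delta\phi$ be doubling on $\C$. The radius function $\rho$ is a scale \cite[Section 2.1]{MMO}. By \cite[Theorem 14]{MMO}, $\phi$ differs by a bounded function from a smooth function whose Laplacian is comparable to $\rho^{-2}$. This change does not affect our spaces.

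By \cite[Lemma 4]{MMO}, there is $\gamma\in(0,1)$ such that $t^\gamma\lesssim d(z,w)\lesssim t^{2-\gamma}$ whenever $t:=|z-w|/\rho(z)>1$. Hence $B(z,R)$ lies in a Euclidean disk contained in $B(z,R')$, which is (G2). By \cite[Lemma 6]{MMO}, $\sup_z\sum_k(1+d(z,z_k))^{-N}<\infty$ for some $N$, which gives (G1).

Theorems A and B of \cite{MMO} state that $\Lambda$ is sampling for $\F_\phi^\infty$ exactly when it has a separated subset whose lower density in Corollary~\ref{c:explicit}(a) exceeds $1$, and interpolating exactly when it is separated and its upper density there is less than $1$. Corollary~\ref{c:explicit}(a) therefore follows from Theorem~\ref{t:univ}.

\subsection{Slowly varying scales}

\begin{proposition}
Every slowly varying scale is tame.
\end{proposition}

\begin{proof}
Given $\gamma>0$, we have $|\nabla\rho|\le\gamma$ outside a compact set. A minimizing geodesic spends a bounded time in that set. Hence $|\log(\rho(w)/\rho(z))|\le\gamma d(z,w)+C_\gamma$. It follows that $V(B(z,R))\lesssim_\gamma(Re^{2\gamma R})^{2n}$, which gives (G1).

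Fix $R\ge1$ and $o\in G$. There is $R_1$ such that, for $z\notin B(o,R_1)$, the scale stays within a factor $2$ of $\rho(z)$ on $B(z,100R)$. For such $z$ and $r\le10R$, the Euclidean ball of radius $2r\rho(z)$ about $z$ contains $B(z,r)$ and lies in $B(z,4r)$. For the remaining $z$, the convex hull of $B(z,R)$ lies in a fixed compact subset of $G$. This proves (G2).

Let $u$ be $1$-Lipschitz. Truncate it at the levels $u(o)\pm(d_o-R_1-20R)_+$. This changes $u$ by at most $R_1+20R$, keeps it $1$-Lipschitz, and makes it constant on $B(o,R_1+20R)$. Let $\{x_i\}$ be a maximal $R$-separated subset of $G\setminus B(o,R_1)$. Let $\xi_i$ be a rescaled bump function, equal to $1$ for $|z-x_i|\le2R\rho(x_i)$ and to $0$ for $|z-x_i|\ge3R\rho(x_i)$. The supports have overlap bounded independently of $R$, and $\sum\xi_i\ge1$ outside $B(o,R_1)$. Put $v:=\sum u(x_i)\xi_i/\sum\xi_i$ there, and $v:=u(o)$ on $B(o,R_1)$. Then $v$ is smooth, $|v-u|\le7R$, and the second derivatives of $v$ are $O(R\cdot(R\rho)^{-2})$. Thus $[v]\lesssim1/R$, and (G3) follows.
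\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:explicit}\textup{(b)}]
We show that the two pairs of densities coincide. Write $U_z:=D(z,R\rho(z))$. For fixed large $R$ and $z$ near infinity, $\mu(U_z)\asymp R^2$ and $V(U_z^\partial)\lesssim R$. Testing the definitions of $D_\phi^\pm$ on $U_z$ gives one inequality for each density.

For the reverse inequalities, apply the following claim to $g=\pm(\nu_\Lambda-t\LL\phi)$ and use \eqref{e:dens}. If $g$ is bounded and, for some $R$, we have $\int_{U_z}g\,dV\le0$ for all $z$ outside a compact set $K$, then $g\preceq\varepsilon$ for every $\varepsilon>0$.

To prove the claim, put $k(z,w):=(\pi R^2)^{-1}\one_{G\setminus K}(z)\one_{U_z}(w)$. After enlarging $K$, this kernel vanishes for $d(z,w)>2R$. Also, $\int k(z,w)\,dV(z)$ is bounded and tends to $1$ as $w\to\infty$. Integrating the hypothesis over $z\in U$ gives
\[
\int_Ug\,dV\le\|g\|_\infty\int_G\Bigl|\one_U(w)-\int_Uk(z,w)\,dV(z)\Bigr|\,dV(w).
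\]
Outside a fixed compact set and the $(2R+1)$-neighborhood of $\partial U$, the integrand is at most $\varepsilon\one_U(w)$. By \eqref{e:bdry}, these two sets contribute $O(V(U^\partial))$.
\end{proof}

\subsection{Integral quasi-norms}\label{s:mixed}

Let $X$ be a solid quasi-Banach space of measurable functions on $G$ that contains the indicators of compact sets. Put
\[
E_X:=\Bigl\{c:\sum c_k\one_{Q_k}\in X\Bigr\},\qquad
\mathcal A_tg(z):=\Bigl(\int_{B(z,1)}|g|^t\,dV\Bigr)^{1/t},
\]
where $E_X$ carries the induced quasi-norm.

\begin{proposition}\label{p:X}
If $\mathcal A_t$ is bounded on $X$ for some $t>0$, then $E_X$ is local, and $\|fe^{-\phi}\|_{E_X}\asymp\|fe^{-\phi}\|_X$ for $f\in H(G)$.
\end{proposition}

\begin{proof}
Chaining small balls along geodesics shows that, for each $R$, some iterate $\mathcal A_t^jg(z)$ dominates a constant times $(\int_{B(z,R)}|g|^t\,dV)^{1/t}$. Together with \eqref{e:mean}, this gives, for a fixed $j$,
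\[
\sum_k(\N c)_k\one_{Q_k}\lesssim\mathcal A_t^j\Bigl(\sum_kc_k\one_{Q_k}\Bigr),\qquad
|f|_\phi\le\sum_k\Bigl(\sup_{Q_k}|f|_\phi\Bigr)\one_{Q_k}\lesssim\mathcal A_t^j(|f|_\phi).\qedhere
\]
\end{proof}

Now let $G$ be the plane or the unit disk, and let $\rho$ be radial. The weight itself need not be radial. For $0<p,q\le\infty$, let $X=L^{p,q}$ have the quasi-norm $\|M_p(g,|\cdot|)\|_{L^q(dm)}$, where $M_p(g,r)$ is the $L^p$ mean on the circle of radius $r$. Take $t=\min\{1,p,q\}$. Rotation invariance and Minkowski's inequality in $L^{p/t}$ give
\[
M_p(\mathcal A_tg,|z|)\le\mathcal A_t\bigl(M_p(g,|\cdot|)\bigr)(z).
\]
Schur's test shows that $\mathcal A_t$ is bounded on $L^q(dm)$, and hence on $L^{p,q}$. The same inequality shows that it preserves the subspace of $L^{p,\infty}$ on which $M_p(g,r)\to0$ at infinity. Theorems~\ref{t:samp} and~\ref{t:int} therefore hold for all these mixed-norm spaces, for every weight of a tame radial scale.

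To recover \cite{FT}, take $\phi=\alpha|z|^2/2$ and $\rho\equiv1$. As cells, cut each annulus $A_k=\{k\le|z|<k+1\}$ into $2k+1$ congruent sectors. Then
\[
\|c\|_{E_X}\asymp\Bigl\|\bigl((1+k)^{\frac1q-\frac1p}\|(c_Q)_{Q\subset A_k}\|_{\ell^p}\bigr)_{k\ge0}\Bigr\|_{\ell^q}.
\]
This is equivalent to the trace quasi-norm of \cite{FT} if $p=\infty$, or if the number of points of $\Lambda$ per cell is bounded. For $p<\infty$, the latter condition is forced by the boundedness of their restriction map \cite[Proposition 3.2]{FT}. Since $\Delta\phi=2\alpha$, the threshold in Corollary~\ref{c:explicit}(a) is the Beurling density $\alpha/\pi$. This gives both main theorems of \cite{FT}, including the little endpoint.

\subsection{The geometric hypotheses}\label{s:sharp}

On the unit disk, take $\rho=1-|z|$ and $\phi=-\log(1-|z|^2)$. Then (G2) holds and (G1) fails. The local lattice with norm $\sup_k\rho(z_k)^t|c_k|$, $t>-1$, gives the growth space $A^{-(1+t)}$. By \cite{Se93}, its critical density depends on $t$. So (G1) cannot be omitted.

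On the plane, take $\rho=1+|z|$ and $\phi=\frac14\log^2(2+|z|^2)$, which differs from $(\log^+|z|)^2$ by a bounded function. Then (G1) holds and (G2) fails. By \cite{BDHK}, some separated set is both sampling and interpolating for $\F_\phi^\infty$. On the other hand, (G1) provides balls $U$ with $V(U^\partial)/V(U)\to0$, so that $D^-_\phi\le D^+_\phi$. Thus Theorems~\ref{t:samp} and~\ref{t:int} cannot both hold here, and (G2) cannot be omitted.

These examples do not show that (G1) and (G2) are necessary for each individual scale. We also do not know whether they imply (G3) when $n\ge2$. Finally, our Hessians are comparable to multiples of the identity, so the nonisotropic weights of \cite{HWZ} are covered only for $n=1$.

\end{document}
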